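\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{definition}{\begin{Def}\rm}{\end{Def}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note}\rm}{\end{Note}}
\newtheorem{Not}[theorem]{Notation}
\newenvironment{notation}{\begin{Not}\rm}{\end{Not}}
\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of {#1}.\ }}{\qed\medskip}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\begin{center}
\LARGE\bf A short proof of a theorem of Nomura and Terwilliger
on tridiagonal pairs
\end{center}
\begin{center}
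Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\begin{center}\bf Abstract\end{center}
Let $A,A^*$ be a tridiagonal pair over an arbitrary field. Write $\D$ and
$\D^*$ for the algebras generated by $A$ and by $A^*$, and $E^*_0$ for the
first primitive idempotent of $A^*$ in a standard ordering. Nomura and
Terwilliger showed that $E^*_0\D\D^*\D E^*_0$ and $E^*_0\D E^*_0\D E^*_0$
have the same span, and that any two elements of $E^*_0\D E^*_0$ commute.
We obtain both assertions from one chain of inequalities, found by
choosing an extremal nonzero entry in a three-dimensional array. The same
argument shortens the proof of their later theorem that $E^*_0\T E^*_0$ is
commutative, where $\T$ is the algebra generated by $A$ and $A^*$.
\end{quote}

\section{Tridiagonal pairs}

We fix a field $\K$ and a nonzero finite-dimensional $\K$-vector space $V$,
and write $\End(V)$ for the $\K$-algebra of linear maps $V\to V$. An element
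of $\End(V)$ is {\em diagonalizable} if its eigenspaces span $V$.
Eigenspaces are understood to be nonzero.

\begin{definition}\cite[Definition 1.1]{ITT}\label{def:pair}
Two diagonalizable maps $A,A^*\in\End(V)$ form a {\em tridiagonal pair} on
$V$ if the following hold.
\begin{itemize}
\item[(i)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
\begin{equation}\label{eq:trid1}
 A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}\qquad\qquad(0\le i\le d).
\end{equation}
\item[(ii)] The eigenspaces of $A^*$ can be listed as
$V^*_0,\ldots,V^*_\delta$ so that
\begin{equation}\label{eq:trid2}
 AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}\qquad\qquad(0\le i\le\delta).
\end{equation}
\item[(iii)] The only subspaces invariant under both $A$ and $A^*$ are $0$
and $V$.
\end{itemize}
A space whose subscript is out of range is taken to be $0$. The star is
only a label and does not indicate an adjoint.
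\end{definition}

One has $d=\delta$ by \cite[Lemma 4.5]{ITT}; for us this is just a
notational convenience. For the history of tridiagonal pairs, and their
classification over an algebraically closed field, see \cite{INT}.

\section{Tridiagonal systems}

The theorem is stated in terms of the projections onto the eigenspaces, so
we introduce these next.

\begin{notation}\label{notation}
Let $A,A^*$ be a tridiagonal pair on $V$. Fix orderings of the eigenspaces
that satisfy \eqref{eq:trid1}, \eqref{eq:trid2}; such orderings are called
{\em standard}. For $0\le i\le d$ let $\theta_i$ be the eigenvalue of $A$ on
$V_i$, and let $E_i$ be the projection onto $V_i$ along the other
eigenspaces of $A$. Define $\theta^*_i$ and $E^*_i$ in the same way from
$A^*$. These projections are the {\em primitive idempotents}, and
$(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ is a {\em tridiagonal system}.
We write $\D$, $\D^*$, $\T$ for the unital subalgebras of $\End(V)$
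generated by $A$, by $A^*$, and by both.
\end{notation}

The $\theta_i$ are distinct, the $E_i$ form a basis of $\D$, and
$A^n=\sum_i\theta_i^nE_i$ for $n\ge0$, with the convention $0^0=1$. The
starred objects behave likewise. Our aim is a short proof of the following
result.

\begin{theorem}{\rm\cite[Theorem 2.4]{NT:towards}}\label{thm:main}
In the setting of Notation {\rm\ref{notation}}, we have:
\begin{itemize}
\item[\rm(i)] The sets $E^*_0\D\D^*\D E^*_0$ and $E^*_0\D E^*_0\D E^*_0$
span the same subspace of $\End(V)$.
\item[\rm(ii)] Any two elements of $E^*_0\D E^*_0$ commute.
\end{itemize}
\end{theorem}

We know of two earlier treatments in this generality, both due to Nomura
and Terwilliger. In \cite{NT:towards} they study a space of relations
$R\subseteq\D\otimes\D^*\otimes\D$. They split $R$ into components using a
basis of Newton polynomials, find a basis for each component, and construct
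three successive complements of $R$. In \cite[Proposition 4.4]{NT:structure}
they prove a generalization of (i) by a nested induction with several
cases, while for (ii) they rely on \cite{NT:towards}. They go on to show
that $E^*_0\T E^*_0$ is commutative, a fact that is used in the
classification \cite{INT}.

Several of our ingredients come from those papers. The relations in
Definition \ref{def:adm} are the ones that define $R$ in
\cite[Definition 6.2]{NT:towards}. Lemma \ref{lem:vdm} is the classical
Vandermonde argument, used in a dual form in \cite[Lemma 5.1]{NT:towards}.
Obtaining (ii) by transposition is the idea of
\cite[Section 8]{NT:towards}. The proof in \cite{NT:structure} already has
idempotents in all three positions and works down from the largest middle
index. Our contribution is the proof of Proposition \ref{prop:key}. It
replaces the inductions, changes of basis and dimension counts by two uses
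of Lemma \ref{lem:vdm}, and it handles (i) and (ii) together.

Theorem \ref{thm:main} is proved in Section 4, using Section 3. Section 5
is a supplement on $E^*_0\T E^*_0$ and is not needed for that proof.
Tridiagonality enters only through the following familiar fact.

\begin{lemma}\label{lem:trid}
For $0\le i,j\le d$ and $0\le n<|i-j|$ we have $E^*_iA^nE^*_j=0$ and
$E_iA^{*n}E_j=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:trid2} the space $A^nV^*_j$ lies in the sum of the $V^*_h$
with $|h-j|\le n$, and $E^*_i$ vanishes on this sum. The second equation
follows in the same way from \eqref{eq:trid1}.
\end{proof}

\section{Admissible arrays}

In this section $U$ is any $\K$-vector space, and all subscripts range over
$0,1,\ldots,d$.

\begin{lemma}\label{lem:vdm}
Let $\alpha_0,\ldots,\alpha_d\in\K$ be distinct, let $u_0,\ldots,u_d\in U$
be not all zero, and let $m\ge0$ be an integer. Suppose that
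$\sum_h\alpha_h^nu_h=0$ for $0\le n<m$. Then the subscripts of the first
and last nonzero $u_h$ differ by at least $m$.
\end{lemma}

\begin{proof}
Let $u_a$ and $u_b$ be the first and last nonzero terms, and put
$f(\lambda)=\prod_{a<h\le b}(\lambda-\alpha_h)$. Then
$\sum_hf(\alpha_h)u_h=f(\alpha_a)u_a\ne0$, so $b-a=\deg f\ge m$.
\end{proof}

\begin{definition}\label{def:adm}
An array $x=(x_{ikj})$ of vectors in $U$ is {\em admissible} if, for all
values of the subscripts not summed over,
\begin{align}
 \sum_i\theta_i^n\,x_{ikj}=0,\qquad \sum_j\theta_j^n\,x_{ikj}&=0
   &&(0\le n<k),\label{eq:outer}\\
 \sum_k\theta_k^{*n}\,x_{ikj}&=0&&(0\le n<|i-j|).\label{eq:middle}
\end{align}
\end{definition}

If $x$ is admissible then so is its {\em transpose} $(x_{jki})$.
Admissibility is also preserved by taking differences of arrays, and by
applying a linear map to all entries.

\begin{proposition}\label{prop:key}
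A nonzero admissible array has a nonzero entry whose middle subscript is
$0$, and a nonzero entry whose outer subscripts are equal.
\end{proposition}

\begin{proof}
Choose a nonzero entry $x_{ikj}$ with $k$ maximal and, subject to this,
with $i+j$ minimal. After transposing if necessary, we have $i\le j$.

The first nonzero term of $x_{ik0},\ldots,x_{ikd}$ is $x_{ikj}$. By
\eqref{eq:outer} and Lemma \ref{lem:vdm} there is $\ell\ge j+k$ with
$x_{ik\ell}\ne0$.

The last nonzero term of $x_{i0\ell},\ldots,x_{id\ell}$ is $x_{ik\ell}$. By
\eqref{eq:middle} and Lemma \ref{lem:vdm} there is $t\le k-|\ell-i|$ with
$x_{it\ell}\ne0$. Now
\[
 0\;\le\;t\;\le\;k-\ell+i\;\le\;i-j\;\le\;0.
\]
Hence $t=0$ and $i=j$, so $x_{it\ell}$ and $x_{ikj}$ are the required
entries.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Each part of the theorem is one application of Proposition \ref{prop:key}.

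\begin{proofof}{Theorem \ref{thm:main}}
Put $w_{ikj}=E^*_0E_iE^*_kE_jE^*_0$. For this array the three sums in
Definition \ref{def:adm} are
\[
 (E^*_0A^nE^*_k)E_jE^*_0,\qquad
 E^*_0E_i(E^*_kA^nE^*_0),\qquad
 E^*_0(E_iA^{*n}E_j)E^*_0,
\]
so $w$ is admissible by Lemma \ref{lem:trid}.

(i): Let $W$ be the span of $E^*_0\D E^*_0\D E^*_0$. The array
$(w_{ikj}+W)$ in $\End(V)/W$ is admissible, and its entries with $k=0$
vanish. By Proposition \ref{prop:key} it is zero, so every $w_{ikj}$ lies
in $W$. Since the $E_i$ span $\D$ and the $E^*_k$ span $\D^*$, the span of
$E^*_0\D\D^*\D E^*_0$ is contained in $W$. The reverse inclusion holds
because $E^*_0\in\D^*$.

(ii): The array $(w_{ikj}-w_{jki})$ is admissible, and its entries with
$i=j$ vanish. By Proposition \ref{prop:key} it is zero. In particular
\[
 (E^*_0E_iE^*_0)(E^*_0E_jE^*_0)=w_{i0j}=w_{j0i}
 =(E^*_0E_jE^*_0)(E^*_0E_iE^*_0).
\]
The elements $E^*_0E_iE^*_0$ span $E^*_0\D E^*_0$, so (ii) holds.
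\end{proofof}

\begin{note}
The proof makes no assumption on $\K$, and it does not use Definition
\ref{def:pair}(iii). The only property of the eigenvalues that it needs is
that they are distinct.
\end{note}

\section{The algebra $E^*_0\T E^*_0$}

The two steps in the proof of Proposition \ref{prop:key} also give the
generalization of Theorem \ref{thm:main}(i) mentioned in Section 2.

\begin{proposition}{\rm\cite[Corollary 4.5]{NT:structure}}\label{prop:rs}
For $0\le r,s\le d$, the span of $E^*_r\D\D^*\D E^*_s$ equals the span $W$
of the sets $E^*_r\D E^*_t\D E^*_s$ with $0\le t\le(r+s)/2$.
\end{proposition}

\begin{proof}
It suffices to show that the array $x_{ikj}=E^*_rE_iE^*_kE_jE^*_s+W$ in
$\End(V)/W$ is zero. By Lemma \ref{lem:trid} it satisfies
\eqref{eq:middle}, and the two sums in \eqref{eq:outer} vanish for
$0\le n<|k-r|$ and $0\le n<|k-s|$ respectively.

Suppose $x\ne0$. Choose $x_{ikj}\ne0$ with $k$ maximal and, subject to
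this, with $i+j$ minimal. As before, Lemma \ref{lem:vdm} gives
$\ell\ge j+|k-s|$ with $x_{ik\ell}\ne0$, and then an entry $x_{it\ell}\ne0$
with
\[
 t\le k-|\ell-i|\le s+i-j.
\]
Exchanging the roles of the outer subscripts gives a nonzero entry with
middle subscript $t'\le r+j-i$. Thus $t+t'\le r+s$. But by the definition
of $W$, every nonzero entry has middle subscript greater than $(r+s)/2$, a
contradiction.
\end{proof}

For completeness we include the deduction of the next theorem, which is
that of \cite[Proposition 4.6]{NT:structure}.

\begin{theorem}{\rm\cite[Theorem 2.6]{NT:structure}}
The algebra $E^*_0\T E^*_0$ is commutative, and $E^*_0\D E^*_0$ generates
it.
\end{theorem}

\begin{proof}
Let $S$ be the subalgebra of $E^*_0\T E^*_0$ generated by $E^*_0\D E^*_0$.
It is commutative by Theorem \ref{thm:main}(ii). The space $E^*_0\T E^*_0$
is spanned by the sets
\[
 E^*_{t_0}\D E^*_{t_1}\D\cdots\D E^*_{t_n}
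 \qquad\qquad(n\ge1,\quad t_0=t_n=0).
\]
We show that each of these lies in $S$, by induction on $t_0+\cdots+t_n$.
This is clear when the sum is $0$. Otherwise let $h$ be the last index at
which $t_h$ is maximal. Then $0<h<n$ and $t_h>(t_{h-1}+t_{h+1})/2$. By
Proposition \ref{prop:rs} our set lies in the span of the sets obtained
from it by decreasing $t_h$, and these lie in $S$ by induction.
\end{proof}

\bigskip\noindent
{\bf Keywords.} Tridiagonal pair, tridiagonal system, primitive idempotent,
Vandermonde matrix.

\noindent
{\bf 2020 Mathematics Subject Classification.} 15A21, 15A27, 05E30.

\end{document}
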